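\documentclass[11pt, reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[hmarginratio=1:1]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Haus}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[A short proof of Robin asymptotics on cuboids]{A short proof of two-term asymptotics for\\ Robin counting functions on cuboids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baur and Larson recently proved a two-term asymptotic expansion for the eigenvalue counting function of the Robin Laplacian on a cuboid when the Robin parameter is proportional to the square root of the spectral cut-off. We give a short, self-contained proof with the same remainder estimate. The counting function is written exactly as a lattice point count in an explicit image of the unit ball, and the only oscillatory integral that has to be estimated has a linear phase on the round sphere. The same representation gives a brief proof of their P\'olya-type inequality. An additional argument shows that the remainder estimate is uniform over all positive Robin parameters.
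\end{abstract}

\maketitle

\section{Introduction and main results}

Let $R=\prod_{j=1}^d(0,l_j)$ be a cuboid in $\R^d$ and let $\beta>0$. We write $-\Delta_R^\beta$ for the Robin Laplace operator in $L^2(R)$, whose quadratic form is
\[
 u\mapsto \int_R|\nabla u|^2\,dx+\beta\int_{\partial R}|u|^2\,d\Haus^{d-1}\,,\qquad u\in H^1(R)\,.
\]
Its spectrum is discrete and positive, and $N(-\Delta_R^\beta,\lambda)$ denotes the number of its eigenvalues, with multiplicity, that do not exceed $\lambda$.

\subsection{Main results}

We are concerned with the critical scaling regime, where the Robin parameter is a multiple of $\sqrt\lambda$. With $v_d$ the volume of the unit ball in $\R^d$, the relevant constants are
\[
 L^{\rm sc}_{0,d}:=\frac{v_d}{(2\pi)^d}\,,\qquad
 L_{0,d}(\beta):=L^{\rm sc}_{0,d}\biggl(\frac4\pi\int_0^1(1-s^2)^{d/2}\frac{\beta}{\beta^2+s^2}\,ds-1\biggr)\,.
\]
Our main purpose is to give a simpler proof of the following theorem of Baur and Larson.

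\begin{theorem}[{\cite[Theorem 1.1]{BL}}]\label{thm:weyl}
For every $d\geq2$ and $\beta_0>0$ there is a $C>0$ such that
\begin{align*}
 \Bigl|N(-\Delta_R^{\beta\sqrt\lambda},\lambda)&-L^{\rm sc}_{0,d}|R|\lambda^{d/2}-\frac14L_{0,d-1}(\beta)\Haus^{d-1}(\partial R)\lambda^{(d-1)/2}\Bigr|\\
 &\leq C\,\Haus^{d-1}(\partial R)\lambda^{(d-1)/2}\bigl((\min_jl_j\sqrt\lambda)^{(1-d)/(d+1)}+(\min_jl_j\sqrt\lambda)^{1-d}\bigr)
\end{align*}
for all $\beta\geq\beta_0$, all $\lambda>0$, and all cuboids $R=\prod_{j=1}^d(0,l_j)$.
\end{theorem}

Before \cite{BL}, two-term asymptotics in this regime had been proved for Riesz means: by Frank and Geisinger \cite{FG} for order one on $C^1$ domains, and by Baur and Larson \cite{BLRiesz} for every positive order on cuboids. The proof in \cite{BL} is the only earlier proof of Theorem~\ref{thm:weyl} that we are aware of.

Our approach also shortens the proof of the second main theorem of \cite{BL}. It extends P\'olya's inequality for the Dirichlet Laplacian on cuboids \cite{Polya} to large Robin parameters.

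\begin{theorem}[{\cite[Theorem 1.2]{BL}}]\label{thm:polya}
For every $d\geq2$ there is a $\beta(d)\in(0,\infty)$ such that
\[
 N(-\Delta_R^{\beta\sqrt\lambda},\lambda)\leq L^{\rm sc}_{0,d}|R|\lambda^{d/2}
\]
holds for all cuboids $R\subset\R^d$ and all $\lambda>0$ if and only if $\beta\geq\beta(d)$. For $\beta>\beta(d)$ equality never occurs.
\end{theorem}

It is pointed out in \cite[Section 1.2]{BL} that the remainder estimate for Riesz means in \cite{BLRiesz} is independent of $\beta\in(0,\infty)$, unlike the one obtained from Theorem~\ref{thm:weyl}. A refinement of our proof gives this uniformity for the counting function as well.

\begin{theorem}\label{thm:uniform}
The constant $C$ in Theorem~\ref{thm:weyl} can be chosen to depend only on $d$.
\end{theorem}

\subsection{Outline of proof strategies}

In \cite{BL}, the Robin eigenvalues of an interval are bounded from above and below by explicit expressions. This traps the counting function between lattice point counts in two families of perturbed ellipsoids, much as for the Steklov problem in \cite{GLPS}. One then needs uniform curvature and smoothness bounds for these families, a uniform version of the Fourier decay theorem for convex bodies, a discrepancy estimate for their anisotropic dilates, and a perturbative expansion of their volumes.

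We do not approximate the eigenvalues. Although the frequency of an eigenfunction on an interval is an implicit function of its index, the index is an explicit function of the frequency. After scaling to $\lambda=1$, the counting function therefore \emph{equals} the number of points of $\N^d$ in $\Phi(B_1)$, where $B_1$ is the closed unit ball and $\Phi$ is an explicit diffeomorphism. Every integral over this set can be pulled back to the ball. For instance, the integral in the definition of $L_{0,d-1}(\beta)$ appears as soon as the Jacobian of $\Phi$ is multiplied out.

The remainder is estimated by mollification and Poisson summation. The key observation is that, in the Fourier transform of $\one_{\Phi(B_1)}$ at $m\in\Z^d$, the whole effect of the Robin condition can be put into the \emph{amplitude}. With $\ell=\min_jl_j$, the phase that remains is linear with frequency at least $\ell|m|$, while a derivative of the amplitude costs a factor $|m|$. A cost of up to $(\ell|m|)^{1/2}$ does not affect the decay of the integral, and the mollifier essentially restricts us to $|m|\leq\ell$, where $|m|\leq(\ell|m|)^{1/2}$. Thus neither the curvature nor the convexity of $\Phi(B_1)$ is ever used.

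The individual tools are classical. The mollification scheme, used also in \cite{BL}, is the standard one for lattice points in convex bodies; see \cite{Hlawka} and \cite[Theorem 7.7.16]{Hormander}. The reflection in the coordinate hyperplanes is as in \cite{BL,GL}. Frequency-dependent reflection phases are familiar from trace formulae for Robin problems \cite{Sieber,BE}. The bound in Section~\ref{sec:sphere} is a spherical version of a known estimate for rough amplitudes, see \cite{Tacy}, and we prove it in full.

For Theorem~\ref{thm:polya} we enclose $\Phi(B_1)$ in an ellipsoid and count the lattice points slice by slice, which avoids the shifted lattices of \cite{BL}. Theorems~\ref{thm:weyl} and~\ref{thm:polya} are proved in Sections~\ref{sec:weyl} and~\ref{sec:polya}. Section~\ref{sec:uniform} is needed only for Theorem~\ref{thm:uniform}.

\section{On oscillatory integrals over the sphere}\label{sec:sphere}

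Throughout, $d\geq2$, and the constants implied by $\lesssim$ and $O(\cdot)$ depend only on $d$ and on any parameters shown as subscripts.

\begin{lemma}\label{lem:sphere}
Let $x\in\R^d\setminus\{0\}$ and $M\geq|x|^{1/2}$. If $a\in C^\infty(\R^d)$ satisfies $|\partial^\alpha a|\leq M^{|\alpha|}$ on $\Sph^{d-1}$ for $|\alpha|\leq d$, then
\[
 \biggl|\int_{\Sph^{d-1}}a(\omega)e^{ix\cdot\omega}\,d\omega\biggr|\lesssim\Bigl(\frac{M}{|x|}\Bigr)^{d-1}\,.
\]
\end{lemma}

\begin{proof}
Put $\rho=M/|x|$. The claim is trivial for $\rho\geq1$, so we may assume that $1<1/\rho\leq M$. Write $\omega=\cos\theta\,x/|x|+\sin\theta\,\eta$ with $\theta\in[0,\pi]$ and $\eta$ a unit vector orthogonal to $x$. It is enough to bound, for fixed $\eta$, the integral
\[
 \int_0^\pi a(\omega)\,e^{i|x|\cos\theta}\sin^{d-2}\theta\,d\theta\,.
\]
Fix a smooth $\chi\colon\R\to[0,1]$ which is $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. Replacing $a(\omega)$ by $b(\theta)=a(\omega)\chi(\rho^{-1}\sin\theta)$ changes the integral by $O(\rho^{d-1})$. We have $|b^{(p)}|\lesssim M^p$ for $p\leq d$, and $1/\sin\theta\leq1/\rho\leq M$ on the support of $b$.

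Now integrate by parts $\nu=d$ times, using $e^{i|x|\cos\theta}=i(|x|\sin\theta)^{-1}\partial_\theta e^{i|x|\cos\theta}$. There are no boundary terms, and by the product rule the new integrand is bounded by a constant times
\begin{equation}\label{eq:ibp}
 \frac{\sin^{d-2}\theta}{(|x|\sin\theta)^{\nu}}\sum_{p=0}^\nu\frac{|b^{(p)}(\theta)|}{\sin^{\nu-p}\theta}
 \lesssim\Bigl(\frac{M}{|x|\sin\theta}\Bigr)^{\nu}\sin^{d-2}\theta\,.
\end{equation}
The right side equals $\rho^d\sin^{-2}\theta$, and its integral over $\{\sin\theta\geq\rho\}$ is at most $2\rho^{d-1}$.
\end{proof}

\section{Asymptotics for the Robin counting function}\label{sec:weyl}

Set $N_\beta(R)=N(-\Delta_R^\beta,1)$. By scaling, $N(-\Delta_R^{\beta\sqrt\lambda},\lambda)=N_\beta(\sqrt\lambda R)$, so it suffices to prove all three theorems for $\lambda=1$. We write
\[
 \ell=\min_jl_j\,,\qquad P=\Haus^{d-1}(\partial R)=2\sum_{j=1}^d\frac{|R|}{l_j}\,,\qquad g(s)=(1-s^2)_+^{(d-1)/2}\,,
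\]
and note that $2|R|/\ell\leq P\leq2d|R|/\ell$.

\subsection{The spectral counting function as a lattice point count}

We recall the well-known description of the spectrum on an interval $(0,l)$. For $t>0$, the solutions of $-u''=t^2u$ with $u'(0)=\beta u(0)$ are the multiples of $u(y)=\sin(ty+\arctan(t/\beta))$, and this function satisfies
\[
 u'(l)+\beta u(l)=\sqrt{t^2+\beta^2}\,\sin\bigl(lt+2\arctan(t/\beta)\bigr)\,.
\]
Hence $t^2$ is an eigenvalue of $-\Delta^\beta_{(0,l)}$, necessarily simple, if and only if
\begin{equation}\label{eq:secular}
 lt+2\arctan(t/\beta)\in\pi\N\,,\qquad \N=\{1,2,\ldots\}\,.
\end{equation}
Accordingly, define $\Phi(\xi)=(\phi_1(\xi_1),\ldots,\phi_d(\xi_d))$ for $\xi\in\R^d$, where
\[
 \phi_j(t)=\frac{l_jt+2\arctan(t/\beta)}{\pi}\,,\qquad
 \phi_j'(t)=\frac{l_j}{\pi}\Bigl(1+\frac{w(t)}{l_j}\Bigr)\,,\qquad w(t)=\frac{2\beta}{\beta^2+t^2}\,.
\]
Each $\phi_j$ is odd and $\phi_j'\geq\ell/\pi$. Thus $\Phi$ is a diffeomorphism of $\R^d$ which commutes with the coordinate reflections, and $\Phi^{-1}$ is Lipschitz with constant $\pi/\ell$. Let $B_r=\{\xi:|\xi|\leq r\}$ and $E_r=\Phi(B_r)$. By separation of variables, the eigenvalues of $-\Delta_R^\beta$ are the numbers $|\Phi^{-1}(k)|^2$ with $k\in\N^d$, and so
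\begin{equation}\label{eq:exact}
 N_\beta(R)=\#(\N^d\cap E_1)\,.
\end{equation}
The next lemma identifies the remainder in Theorem~\ref{thm:weyl} with a lattice point discrepancy.

\begin{lemma}\label{lem:reduction}
Let $Z=\#(\Z^d\cap E_1)$. For all $\beta>0$ and $\ell\geq1$,
\[
 N_\beta(R)-L^{\rm sc}_{0,d}|R|-\frac14L_{0,d-1}(\beta)P=2^{-d}\bigl(Z-|E_1|\bigr)+O(|R|\ell^{-2})\,.
\]
\end{lemma}

\begin{proof}
Let $Z_j$ be the number of $k\in\Z^d\cap E_1$ with $k_j=0$. Since $|\phi_j(t)-l_jt/\pi|<1$, the set $E_1$ lies in the box $\prod_j[-1-l_j/\pi,1+l_j/\pi]$. Thus only $O(|R|\ell^{-2})$ of its lattice points have two or more vanishing coordinates, and \eqref{eq:exact} and symmetry give
\[
 2^dN_\beta(R)=Z-\sum_{j=1}^dZ_j+O(|R|\ell^{-2})\,.
\]
With $T=\operatorname{diag}(\pi/l_1,\ldots,\pi/l_d)$, the same inequality shows that $|Ty-\Phi^{-1}(k)|\leq2\pi\sqrt d/\ell$ for $y\in k+[0,1)^d$. Within the hyperplane $\{y_j=0\}$, the union of the unit cubes attached to the points counted by $Z_j$ therefore lies between the ellipsoids $\{|Ty|\leq1\pm2\pi\sqrt d/\ell\}$, the smaller of which may be empty. Comparing volumes, $Z_j=v_{d-1}\pi^{1-d}|R|/l_j+O(|R|\ell^{-2})$, whence
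\begin{equation}\label{eq:orthant}
 N_\beta(R)=2^{-d}Z-\frac14L^{\rm sc}_{0,d-1}P+O(|R|\ell^{-2})\,.
\end{equation}

Next we multiply out the Jacobian of $\Phi$. As $w\geq0$ and $\int_\R w=2\pi$, the terms with at least two factors $w$ contribute $O(|R|\ell^{-2})$, so that
\begin{align*}
 2^{-d}|E_1|&=\frac{|R|}{(2\pi)^d}\int_{B_1}\prod_{j=1}^d\Bigl(1+\frac{w(\xi_j)}{l_j}\Bigr)\,d\xi\\
 &=L^{\rm sc}_{0,d}|R|+\frac P2\,\frac{v_{d-1}}{(2\pi)^d}\int_{-1}^1g(s)w(s)\,ds+O(|R|\ell^{-2})\\
 &=L^{\rm sc}_{0,d}|R|+\frac14\bigl(L_{0,d-1}(\beta)+L^{\rm sc}_{0,d-1}\bigr)P+O(|R|\ell^{-2})\,.
\end{align*}
Together with \eqref{eq:orthant} this is the claim.
\end{proof}

\subsection{On the discrepancy of the lattice point count}

We use the Fourier transform $\widehat f(m)=\int f(y)e^{-2\pi im\cdot y}\,dy$.

\begin{lemma}\label{lem:fourier}
If $\beta\geq\beta_0>0$, $\ell\geq1$, $r\in[1/2,3/2]$, and $m\in\Z^d\setminus\{0\}$, then
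\[
 |\widehat{\one_{E_r}}(m)|\lesssim_{\beta_0}\frac{|R|}{\ell|m|}\bigl((\ell|m|)^{(1-d)/2}+\ell^{1-d}\bigr)\,.
\]
\end{lemma}

\begin{proof}
Choose $n$ with $|m_n|\geq|m|/\sqrt d$. The substitution $y=\Phi(\xi)$ and the divergence theorem give
\begin{equation}\label{eq:divergence}
\begin{aligned}
 \widehat{\one_{E_r}}(m)&=\frac{i}{2\pi m_n}\int_{B_r}\partial_{\xi_n}\Bigl(e^{-2\pi im\cdot\Phi(\xi)}\prod_{j\neq n}\phi_j'(\xi_j)\Bigr)\,d\xi\\
 &=\frac{ir^{d-1}|R|}{2\pi^dl_nm_n}\int_{\Sph^{d-1}}a(\omega)e^{ix\cdot\omega}\,d\omega\,,
\end{aligned}
\end{equation}
where $x=-2r(l_1m_1,\ldots,l_dm_d)$ and
\begin{equation}\label{eq:amplitude}
 a(\omega)=\omega_n\prod_{j=1}^de^{-4im_j\arctan(r\omega_j/\beta)}\prod_{j\neq n}\Bigl(1+\frac{w(r\omega_j)}{l_j}\Bigr)\,.
\end{equation}
Every derivative of $t\mapsto\arctan(t/\beta)$, and hence $w$ and each of its derivatives, is bounded uniformly for $\beta\geq\beta_0$. Therefore $|\partial^\alpha a|\lesssim_{\beta_0}|m|^{|\alpha|}$ on $\Sph^{d-1}$ for $|\alpha|\leq d$. Apply Lemma~\ref{lem:sphere} to a constant multiple of $a$ with $M=|x|^{1/2}+|m|$. Since $|x|\geq\ell|m|$, we have $M/|x|\leq(\ell|m|)^{-1/2}+\ell^{-1}$, and the claim follows.
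\end{proof}

\begin{proposition}\label{prop:discrepancy}
If $\beta\geq\beta_0>0$ and $\ell\geq2\pi$, then $\bigl|Z-|E_1|\bigr|\lesssim_{\beta_0}|R|\ell^{-2d/(d+1)}$.
\end{proposition}

\begin{proof}
Fix $0\leq\psi\in C^\infty(\R^d)$ with support in $B_1$ and integral one. Put
\[
 \delta=\ell^{(1-d)/(d+1)}\,,\qquad\psi_\delta=\delta^{-d}\psi(\cdot/\delta)\,,\qquad r_\pm=1\pm\pi\delta/\ell\in[1/2,3/2]\,.
\]
By the Lipschitz bound for $\Phi^{-1}$,
\[
 \one_{E_{r_-}}*\psi_\delta\leq\one_{E_1}\leq\one_{E_{r_+}}*\psi_\delta\,.
\]
We sum over $\Z^d$ and apply the Poisson summation formula to the two outer functions, which are smooth and compactly supported. This yields
\begin{equation}\label{eq:poisson}
 \bigl|Z-|E_1|\bigr|\leq|E_{r_+}\setminus E_{r_-}|+\max_\pm\sum_{m\neq0}|\widehat{\one_{E_{r_\pm}}}(m)|\,|\widehat\psi(\delta m)|\,.
\end{equation}
The Jacobian of $\Phi$ is at most $|R|(1+2/(\beta\ell))^d$, so the first term is $O_{\beta_0}(|R|\delta/\ell)$. For the second, note that for $0<s<d$,
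\begin{equation}\label{eq:sum}
 \sum_{m\neq0}|m|^{-s}|\widehat\psi(\delta m)|\lesssim\sum_{0<|m|\leq1/\delta}|m|^{-s}+\delta^{-d}\sum_{|m|>1/\delta}|m|^{-s-d}\lesssim_s\delta^{s-d}\,.
\end{equation}
Lemma~\ref{lem:fourier} and \eqref{eq:sum} with $s=(d+1)/2$ and $s=1$ now give
\[
 \bigl|Z-|E_1|\bigr|\lesssim_{\beta_0}\frac{|R|}{\ell}\bigl(\delta+(\ell\delta)^{(1-d)/2}+(\ell\delta)^{1-d}\bigr)=\frac{|R|}{\ell}(2\delta+\delta^2)\leq3|R|\ell^{-2d/(d+1)}\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weyl}]
For $\ell\geq8d$, combine Lemma~\ref{lem:reduction} and Proposition~\ref{prop:discrepancy} with
\[
 |R|\ell^{-2}\leq|R|\ell^{-2d/(d+1)}\leq P\ell^{(1-d)/(d+1)}\,.
\]
For $\ell<8d$, each of the three terms on the left side of the theorem is $O(P\ell^{1-d})$, uniformly in $\beta>0$. Indeed, $|R|\leq P\ell$, the definition of $L_{0,d-1}(\beta)$ gives $|L_{0,d-1}(\beta)|\leq L^{\rm sc}_{0,d-1}$, and by \eqref{eq:exact},
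\[
 N_\beta(R)\leq\prod_{j=1}^d(1+l_j/\pi)\lesssim|R|\ell^{-d}\leq P\ell^{1-d}\,.\qedhere
\]
\end{proof}

\section{Uniform upper bound on the counting function}\label{sec:polya}

We first prove the inequality in Theorem~\ref{thm:polya} for large $\beta$. Reduction to a one-dimensional sum is a common way to obtain two-term upper bounds for lattice point counts; compare \cite{GL,GW,LL,Marshall}.

\begin{proposition}\label{prop:large}
Let $c_d=\frac1{32}\min_{[1/4,3/4]}|g'|>0$. If $\beta\geq2d/(\pi c_d)$, then $N_\beta(R)\leq L^{\rm sc}_{0,d}|R|$ for every cuboid $R\subset\R^d$.
\end{proposition}

\begin{proof}
Assume that $l_1=\ell$ and put $\sigma_j=(l_j+2/\beta)/\pi$. As $|\phi_j(t)|\leq\sigma_j|t|$, the set $E_1$ lies in the ellipsoid with semi-axes $\sigma_1,\ldots,\sigma_d$. If $\sigma_1<1$ then $N_\beta(R)=0$, so let $\sigma_1\geq1$. In each slice $y_1=n$ of the ellipsoid, the number of positive lattice points is at most the volume of the positive part of the slice. Hence
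\[
 N_\beta(R)\leq2^{1-d}v_{d-1}\sigma_2\cdots\sigma_d\sum_{n\geq1}g(n/\sigma_1)\,.
\]
The fractional part $\{\sigma_1s\}$ is less than $1/8$ on a subset of $[0,1]$ of measure at most $\lceil\sigma_1\rceil/(8\sigma_1)\leq1/4$. It is thus at least $1/8$ on at least half of $[1/4,3/4]$, and
\[
 \sum_{n\geq1}g(n/\sigma_1)=\int_0^1\lfloor\sigma_1s\rfloor|g'|\,ds=\sigma_1\int_0^1g\,ds-\int_0^1\{\sigma_1s\}|g'|\,ds\leq(\sigma_1-c_d)\int_0^1g\,ds\,,
\]
where we also used $g\leq1$. Since $2v_{d-1}\int_0^1g\,ds=v_d$, the assumption on $\beta$ and Bernoulli's inequality give
\[
 N_\beta(R)\leq\frac{v_d}{2^d}\Bigl(1-\frac{2d}{\pi\beta\sigma_1}\Bigr)\prod_{j=1}^d\sigma_j\leq\frac{v_d}{2^d}\prod_{j=1}^d\Bigl(\sigma_j-\frac{2}{\pi\beta}\Bigr)=L^{\rm sc}_{0,d}|R|\,.\qedhere
\]
\end{proof}

The assertions about the threshold follow from dilation arguments like those in \cite[Section 4]{BL}.

\begin{proof}[Proof of Theorem~\ref{thm:polya}]
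By the formula for $\phi_j$, each eigenvalue $|\Phi^{-1}(k)|^2$ is continuous in $(\beta,l_1,\ldots,l_d)$, strictly increasing in $\beta$, and strictly decreasing in each $l_j$. Let $F$ be the set of $\beta>0$ such that $N_\beta(R)>L^{\rm sc}_{0,d}|R|$ for some cuboid $R$. If $\beta\in F$ then $(0,\beta]\subset F$, and $F$ is bounded by Proposition~\ref{prop:large}.

The set $F$ is non-empty: if $L^{\rm sc}_{0,d}|R|<1$ and $\beta=|R|/P$, a constant trial function shows that $N_\beta(R)\geq1$. It is also open. Indeed, a slight enlargement of a violating cuboid preserves the violation and moves the finitely many eigenvalues that were counted strictly below $1$, where they stay when $\beta$ is increased slightly. Thus $F=(0,\beta(d))$ for some $\beta(d)\in(0,\infty)$.

Finally, suppose that $N_\beta(R)=L^{\rm sc}_{0,d}|R|$ with $\beta>\beta(d)$. Lowering $\beta$ to $\beta(d)$ moves the counted eigenvalues strictly below $1$, and they stay there for a slightly smaller cuboid $R'$. Then $N_{\beta(d)}(R')\geq L^{\rm sc}_{0,d}|R|>L^{\rm sc}_{0,d}|R'|$, which contradicts $\beta(d)\notin F$.
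\end{proof}

\section{Uniformity for small Robin parameters}\label{sec:uniform}

For small $\beta$ the amplitude \eqref{eq:amplitude} is rough near the coordinate hyperplanes, and we need a variant of Lemma~\ref{lem:sphere}. Let $M\geq|x|^{1/2}$, $\varepsilon\geq0$, and $\nu\geq d$, and let $\theta$ again be the angle between $\omega$ and $x$. If
\begin{equation}\label{eq:weak}
 |\partial^\alpha a(\omega)|\leq(M+\varepsilon|x|\sin\theta)^{|\alpha|}\qquad\text{for }\omega\in\Sph^{d-1}\,,\ |\alpha|\leq\nu\,,
\end{equation}
then
\begin{equation}\label{eq:variant}
 \biggl|\int_{\Sph^{d-1}}a(\omega)e^{ix\cdot\omega}\,d\omega\biggr|\lesssim_\nu\Bigl(\frac M{|x|}\Bigr)^{d-1}+\varepsilon^\nu\,.
\end{equation}
To see this, use the same cut-off as in the proof of Lemma~\ref{lem:sphere} and integrate by parts $\nu$ times. Now $|b^{(p)}|\lesssim_\nu(M+\varepsilon|x|\sin\theta)^p$, so the right side of \eqref{eq:ibp} becomes $(\rho/\sin\theta+\varepsilon)^\nu\sin^{d-2}\theta$. On $\{\sin\theta\geq\rho\}$ this is $O_\nu(\rho^d\sin^{-2}\theta+\varepsilon^\nu)$, and \eqref{eq:variant} follows.

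\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
The case $\ell<8d$ has already been treated for all $\beta>0$. Let $\ell\geq8d$ and $\delta=\ell^{(1-d)/(d+1)}$. We have to show that
\begin{equation}\label{eq:goal}
 N_\beta(R)=L^{\rm sc}_{0,d}|R|+\frac14L_{0,d-1}(\beta)P+O(|R|\delta/\ell)\,.
\end{equation}

Suppose first that $\beta\geq\delta$. By Lemma~\ref{lem:reduction} it suffices to bound the right side of \eqref{eq:poisson}. Its first term is $O(|R|\delta/\ell)$, because $\beta\ell\geq\delta\ell\geq1$. For the second term, let $x$ and $a$ be as in \eqref{eq:divergence} and \eqref{eq:amplitude}. Since $\arctan(t/\beta)=\operatorname{Im}\log(\beta+it)$, its derivative of order $p\geq1$ is $O_p((\delta+|t|)^{-p})$. For $p\geq0$, the $p$-th derivative of $1+w(r\omega_j)/l_j$ is therefore $O_p(\delta^{-p})$. As $m_j$ is an integer, that of the $j$-th exponential factor is $O_p(|m_j|^p(\delta+|\omega_j|)^{-p})$. Moreover, the vector $x/|x|-\cos\theta\,\omega$ has length $\sin\theta$, so $\ell|m_j|\leq|x_j|\leq|x|(|\omega_j|+\sin\theta)$ and
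\[
 \frac{|m_j|}{\delta+|\omega_j|}\leq\frac{|x|}{\ell}+\frac{|x|\sin\theta}{\ell\delta}\,.
\]
Hence, up to a factor depending only on $d$, the amplitude satisfies \eqref{eq:weak} with
\[
 M=|x|^{1/2}+\frac{|x|}{\ell}+\frac1\delta\,,\qquad\varepsilon=\frac1{\ell\delta}=\ell^{-2/(d+1)}\,,\qquad\nu=d^2\,.
\]
Since $\varepsilon^\nu\leq\ell^{1-d}$ and $(\ell\delta)^{1-d}=\delta^2$, we obtain from \eqref{eq:divergence} and \eqref{eq:variant} that
\[
 |\widehat{\one_{E_r}}(m)|\lesssim\frac{|R|}{\ell|m|}\bigl((\ell|m|)^{(1-d)/2}+\ell^{1-d}+\delta^2|m|^{1-d}\bigr)\,.
\]
The first two terms are summed as before. The third contributes $O(|R|\delta/\ell)$ to \eqref{eq:poisson}, by $|m|^{-d}\leq|m|^{1-d}$ and \eqref{eq:sum} with $s=d-1$. This proves \eqref{eq:goal} for $\beta\geq\delta$.

Now let $\beta<\delta$. We use a known bound for the gaps between Robin and Neumann eigenvalues; compare \cite{BLRiesz,RW}. If $t^2$ is the $n$-th eigenvalue on $(0,l)$ with Robin parameter $\kappa>0$, and $t_0=\pi(n-1)/l$, then \eqref{eq:secular} gives $l(t-t_0)=2\arctan(\kappa/t)\leq2\kappa/t$. Thus $0\leq t^2-t_0^2\leq4\kappa/l$. Raising the Robin parameter on $R$ from $\beta$ to $2\delta$ consequently raises each eigenvalue by at most $8d\delta/\ell$. With $\tau=(1+8d\delta/\ell)^{1/2}\in[1,2]$ we get
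\[
 N_\delta(R)\leq N_\beta(R)\leq N(-\Delta_R^{2\delta},\tau^2)=N_{2\delta/\tau}(\tau R)\,.
\]
The first case applies to both outer terms, since $2\delta/\tau\geq\delta\geq(\tau\ell)^{(1-d)/(d+1)}$. Finally, $\tau=1+O(\delta/\ell)$, and for every $\kappa>0$,
\[
 0\leq L^{\rm sc}_{0,d-1}-L_{0,d-1}(\kappa)=\frac4\pi L^{\rm sc}_{0,d-1}\int_0^\infty(1-g(s))\frac{\kappa}{\kappa^2+s^2}\,ds\lesssim\kappa\,,
\]
because $1-g(s)\lesssim\min\{1,s^2\}$. Taking $\kappa=\beta$, $\delta$, and $2\delta/\tau$, we see that both outer terms have the expansion on the right side of \eqref{eq:goal}, and hence so does $N_\beta(R)$.
\end{proof}

\end{document}
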